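\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf n}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\divergence}{div}

\begin{document}
\title{Sharp stability in a Poincar\'e-Wirtinger type inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first non-trivial Neumann eigenvalue $\mu_1(\Omega)$ of the Hermite operator in a convex domain $\Omega\subset\R^n$ is at least $1$, with equality exactly for cylinders. We prove that every convex domain satisfies $\mu_1(\Omega)\ge1+\cA(\Omega)^2/(2n)$, where $\cA(\Omega)$ is the Gaussian Fraenkel asymmetry with respect to cylinders. For $n\ge2$ the exponent and the order $1/n$ are optimal. We also find the sharp constant, $\pi/(2(n-1))$, up to a factor which tends to $1$ as soon as either $\cA(\Omega)\to0$ or $n\to\infty$. Thin cones are asymptotically extremal. Corresponding results hold for a directional perimeter and for the first $k$ eigenvalues.
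\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge1$, be a convex domain, bounded or not. Put
\[
 \gamma(x):=(2\pi)^{-n/2}e^{-|x|^2/2},\qquad dm_\gamma:=\gamma\,dx,\qquad
 m_\Omega:=\frac{m_\gamma|_\Omega}{m_\gamma(\Omega)}\,.
\]
We study the eigenvalues $0=\mu_0(\Omega)<\mu_1(\Omega)\le\mu_2(\Omega)\le\dots$ of the problem
\[
\begin{cases}
 -\divergence(\gamma\nabla u)=\mu\gamma u&\text{in }\Omega,\\
 \partial u/\partial\nn=0&\text{on }\partial\Omega,
\end{cases}
\]
$\nn$ being the outer unit normal. If $H^1_\gamma(\Omega)$ is the Sobolev space with weight $\gamma$, they are given by
\begin{equation}\label{minimax}
 \mu_j(\Omega)=\inf_{\substack{\mathfrak L\subset H^1_\gamma(\Omega)\\ \dim\mathfrak L=j+1}}\ 
 \sup_{u\in\mathfrak L\setminus\{0\}}\frac{\int_\Omega|\nabla u|^2\,dm_\gamma}{\int_\Omega u^2\,dm_\gamma}\,.
\end{equation}

The Poincar\'e-Wirtinger inequality in Gauss space (see \cite{AN,BCHT,BCKT,BJ}) reads
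\begin{equation}\label{PW}
 \mu_1(\Omega)\ge1 .
\end{equation}
Equality holds when $\Omega$ is a \emph{cylinder}, that is, a set $\omega+\R\theta$ with $|\theta|=1$ and $\omega\subset\theta^\perp$ convex. Brandolini, Chiacchio, Krej\v{c}i\v{r}\'ik and Trombetti \cite{BCKT} proved the converse for planar domains contained in a strip. Beck and Jerison \cite{BJ} proved it for all convex domains in every dimension, following De Philippis and Figalli \cite{DF}. Related splitting theorems are in \cite{CZ,GKKO}.

As for stability, Courtade and Fathi \cite{CF} improved an estimate of \cite{DF} and showed that a uniformly log-concave measure, such as $m_\Omega$, lies within Wasserstein distance $C\sqrt{\mu_1-1}$ of a product with a Gaussian factor. Their constant is independent of $n$. However, a Wasserstein distance does not detect the shape of the cross sections of a thin domain, and so it does not say how much of $\Omega$ must be modified to obtain a cylinder. We know of no earlier answer to this question.

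We use two quantities which vanish on cylinders. The first is the least directional perimeter,
\[
 \cP(\Omega):=\min_{|\theta|=1}\cP_\theta(\Omega),\qquad
 \cP_\xi(\Omega):=\frac1{m_\gamma(\Omega)}\int_{\partial\Omega}|\xi\cdot\nn|\,\gamma\,d\mathcal H^{n-1}\quad(\xi\in\R^n).
\]
The second is the Fraenkel asymmetry
\[
 \cA(\Omega):=\inf\left\{\frac{m_\gamma(\Omega\triangle S)}{m_\gamma(\Omega)}:\ S\text{ is a cylinder}\right\}.
\]
The empty cylinder is allowed, so that $\cA(\Omega)\le1$. Throughout, $c$ and $C$ denote positive universal constants, which may change from line to line. In particular they do not depend on $n$.

Our first result adds a remainder to \eqref{PW}.

\begin{theorem}\label{T1}
For every convex domain $\Omega\subset\R^n$,
\begin{equation}\label{per1}
 \big(\mu_1(\Omega)-1\big)\big(n\,\mu_1(\Omega)^2-1\big)\ge\cP(\Omega)^2 .
\end{equation}
Moreover,
\begin{equation}\label{per2}
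 \mu_1(\Omega)\ge1+\frac cn\,\cP(\Omega)^2 .
\end{equation}
\end{theorem}

Since $\cP(\Omega)=0$ only for cylinders, \eqref{per1} contains the equality results of \cite{BCKT,BJ}. The main result is the following.

\begin{theorem}\label{T2}
For every convex domain $\Omega\subset\R^n$,
\begin{equation}\label{main1}
 \mu_1(\Omega)\ge1+\frac{\cA(\Omega)^2}{2n}\,.
\end{equation}
If $n\ge2$, then also
\begin{equation}\label{main2}
 \mu_1(\Omega)\ge1+\frac{\pi}{2(n-1)}\,\cA(\Omega)^2\left(1-C\,\frac{\cA(\Omega)}{\sqrt n}\right).
\end{equation}
\end{theorem}

Several eigenvalues close to $1$ force $\Omega$ to be almost invariant in several directions. Define $\cA_k(\Omega)$ in the same way as $\cA(\Omega)$, with $S=\omega+E$, where $E$ is a $k$-dimensional subspace and $\omega\subset E^\perp$ is convex.

\begin{theorem}\label{T3}
For every convex domain $\Omega\subset\R^n$ and $1\le k\le n$,
\[
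 \sum_{j=1}^k\big(\mu_j(\Omega)-1\big)\ge\frac{\cA_k(\Omega)^2}{5(n-k+1)}\,.
\]
\end{theorem}

The next statement shows that these estimates are sharp.

\begin{proposition}\label{sharp}
For each $n\ge2$ there are bounded convex domains $\Omega_t\subset\R^n$ such that, as $t\to0$,
\[
 \mu_1(\Omega_t)\to1,\qquad
 \frac{\mu_1(\Omega_t)-1}{\cA(\Omega_t)^2}\to\frac{\pi}{2(n-1)}\,,\qquad
 \frac{\mu_1(\Omega_t)-1}{\cP(\Omega_t)^2}\to\frac1{n-1}\,.
\]
For $k<n$, the constant in Theorem~\ref{T3} cannot be replaced by one larger than $\pi/(2(n-k))$.
\end{proposition}

Thus, in every dimension $n\ge2$, the exponent $2$ cannot be lowered, the constant $\pi/(2(n-1))$ in \eqref{main2} cannot be increased, and neither can the constant $1$ in front of $\cP(\Omega)^2$ in \eqref{per1}. The best constant $c_n$ in $\mu_1-1\ge c_n\cA^2$ satisfies $nc_n\to\pi/2$. In contrast with \cite{CF}, it is not bounded below independently of $n$. We do not determine $c_n$ exactly for fixed $n\ge2$. The last factor in \eqref{main2} cannot be dropped in the plane (Remark~\ref{sector}), and we do not know whether it can be dropped for large $n$.

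To obtain the correct dependence on $n$ we use the moment-coordinate method introduced in the proof of the logarithmic Brunn-Minkowski inequality by OpenAI \cite{OAI}, and extended to non-symmetric bodies by Liu, Sun and Xiong \cite{LSX}. Lemmas~\ref{moment} and~\ref{tensor} belong to those papers; we quote the former and include a proof of the latter. Proposition~\ref{remainder} is modelled on their variance bound. It differs in treating an arbitrary function, and in adding a translation to their test fields, which is what produces the perimeter. The recent solution of the Kannan-Lov\'asz-Simonovits conjecture \cite{BKL,BK} is used only for \eqref{per2}.

In Section~\ref{S2} we prove Theorem~\ref{T1}. In Section~\ref{S3} we deduce Theorems~\ref{T2} and~\ref{T3}. The sharp constant requires a precise comparison between asymmetry and perimeter for almost cylindrical domains, which is postponed to Section~\ref{S4}. Section~\ref{S5} contains the examples. All the theorems are trivial for $\Omega=\R^n$, and we exclude this case.

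\section{Proof of Theorem~\ref{T1}}\label{S2}

\subsection{A Poincar\'e inequality with a remainder}
We first replace the boundary by a smooth potential. Call a probability measure $d\sigma=e^{-V}dx$ on $\R^n$ \emph{admissible} if
\[
 V(x)=\frac{|x|^2}2+\Psi(x)+\text{const},\qquad
 \Psi=\sum_j\psi_j,\qquad\psi_j(x)=\exp(a_j\cdot x-h_j),
\]
where the sum is finite and non-empty, $a_j\in\R^n$ and $h_j\in\R$. Write $\E$ and $\Var$ for mean and variance with respect to $\sigma$, and $b$ and $\Sigma$ for its barycentre and covariance matrix. Set
\[
 N:=n-\tr\Sigma+\E\Psi .
\]

\begin{proposition}\label{remainder}
Let $\sigma$ be admissible, $u\in H^1(\sigma)$ and $\xi:=\E[(x-b)u]$. Then $N>0$ and
\begin{equation}\label{rem}
 \Var u+|\E\nabla u-\xi|^2+\frac{(\E|\partial_\xi\Psi|)^2}{N}\le\E|\nabla u|^2 .
\end{equation}
\end{proposition}

Until the end of its proof we move the origin to the barycentre. Thus $\E x=0$, the quadratic part of $V$ becomes $|x+b|^2/2$, and
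\begin{equation}\label{hess}
 D^2V=I+\sum_j\psi_j\,a_j\otimes a_j .
\end{equation}
Let $\nabla^*X:=\nabla V\cdot X-\divergence X$ be the adjoint of the gradient in $L^2(\sigma)$. Repeated coordinate indices are summed. Two integrations by parts give Bochner's formula
\begin{equation}\label{bochner}
 \E[\nabla^*X\,\nabla^*Y]=\E\big[\partial_kX_l\,\partial_lY_k+D^2V\,X\cdot Y\big]
\end{equation}
for smooth vector fields, if one of them has compact support or if both are constant.

The following is \cite[Lemmas~3.1 and~3.2]{LSX}. The even case is in \cite{OAI}, and the existence part rests on \cite{BB,CEK,K13}.

\begin{lemma}\label{moment}
Let $d\sigma=e^{-V}dx$ be a probability measure with barycentre $0$, where $V\in C^\infty(\R^n)$ and $D^2V\ge I$. There is $\varphi\in C^\infty(\R^n)$ with $0<D^2\varphi\le4I$ such that $\nabla\varphi$ is a diffeomorphism of $\R^n$ which pushes $e^{-\varphi(z)}dz$ forward to $\sigma$. Put
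\[
 \tau:=D^2\varphi\circ(\nabla\varphi)^{-1},\qquad Lv:=x\cdot\nabla v-\tau_{kl}\partial_{kl}v .
\]
Then $\{L(L-1)v:v\in C_0^\infty(\R^n)\}$ is dense in the orthogonal complement of the affine functions in $L^2(\sigma)$.
\end{lemma}

In the variables $x=\nabla\varphi(z)$ we have $\partial_{z_j}=\tau_{ja}\partial_a$. Hence
$K_{jkl}:=\tau_{ja}\partial_a\tau_{kl}=\partial_{z_jz_kz_l}\varphi$
is symmetric in its three indices. Denote the columns of a matrix by an upper index. Integration by parts in $z$ gives $\E[\tau\nabla g]=\E[xg]$ for $g\in C_0^\infty(\R^n)$, which is Fathi's identity \cite{F}
\begin{equation}\label{stein}
 \nabla^*\tau^j=x_j .
\end{equation}
In particular $Lv=\nabla^*(\tau\nabla v)$. Given $v\in C_0^\infty(\R^n)$, define the compactly supported fields
\[
 M:=\tau\,D^2v,\qquad B:=\tau\,D^2v\,\tau,\qquad W_j:=\nabla^*B^j .
\]
Since $B^j=M_{jk}\tau^k$, formula \eqref{stein} gives
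\[
 W_j=\tau_{ja}\,x_k\,\partial_{ak}v-K_{jak}\,\partial_{ak}v-\tau_{ja}\tau_{kl}\,\partial_{akl}v
 =\tau_{ja}\partial_a(Lv-v).
\]
Therefore $\nabla^*W=L(L-1)v$, and $W$ is a gradient in the variables $z$. So, with $(DW)_{jl}:=\partial_lW_j$, the matrix $(DW)\tau$ is symmetric.

\begin{lemma}[{\cite[Section~6]{OAI}, \cite{LSX}}]\label{tensor}
One has $\E\tr\big((DW)^2\big)\ge\mathcal H:=\E\tr\big(D^2V\,B\tau^{-1}B\big)$.
\end{lemma}

\begin{proof}
Note that $MB=M^2\tau=B\tau^{-1}B$. By \eqref{bochner} and \eqref{stein},
\begin{align*}
 \E\tr\big((DW)M\big)&=\E\big[\nabla^*B^j\,\nabla^*M^j\big]=\mathcal H+\E R_1,
 &R_1&:=\partial_kB_{lj}\,\partial_lM_{kj},\\
 \E\tr(M^2)&=\E\big[\nabla^*\tau^j\,\nabla^*(M^2)^j\big]=\mathcal H+\E R_2,
 &R_2&:=\partial_k\tau_{lj}\,\partial_l(M^2)_{kj}.
\end{align*}
The matrix $DW-M$ is a symmetric matrix times $\tau^{-1}$, so its square has non-negative trace. Expanding the square, we get
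\[
 \E\tr\big((DW)^2\big)\ge\mathcal H+\E[2R_1-R_2].
\]
We claim that $2R_1-R_2\ge0$ pointwise. Under a linear change of variables $x\mapsto Gx$, with $\tau\mapsto G\tau G^T$, the scalars $R_1,R_2$ are unchanged and $K$ remains symmetric. So we may assume that $\tau=I$ and $D^2v=\operatorname{diag}(d_1,\dots,d_n)$ at the given point. Abbreviate $T=\partial_{jkl}v$ and $K=K_{jkl}$. Then, with no summation,
\[
 \partial_k\tau_{lj}=K,\qquad\partial_kB_{lj}=T+(d_j+d_l)K,\qquad\partial_lM_{kj}=T+d_jK,
\]
and $\partial_l(M^2)_{kj}=(d_j+d_k)(T+d_jK)$. Averaging over the permutations of $j,k,l$, we find
\begin{align*}
 2R_1-R_2&=\sum_{j,k,l}\big(2T+(d_j+d_l)K\big)(T+d_jK)\\
 &=\sum_{j,k,l}\left[2\Big(T+\frac{d_j+d_k+d_l}3\,K\Big)^2+\frac16(d_j-d_k)^2K^2\right]\ge0 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{remainder}]
Since $\tau$ is bounded, \eqref{stein} may be tested against $\partial_j\Psi$. Using also $\E[x\cdot\nabla V]=n$, we obtain
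\[
 \sum_j\E\big[\psi_j|\tau^{1/2}a_j|^2\big]=\E[x\cdot\nabla\Psi]=n-\tr\Sigma .
\]
Hence
\begin{equation}\label{N}
 N=\sum_j\E\big[\psi_j\big(1+|\tau^{1/2}a_j|^2\big)\big]>0 .
\end{equation}

Take $v,B,W$ as above, and put
\[
 Z:=\xi+W,\qquad f:=\nabla^*Z=\partial_\xi V+L(L-1)v .
\]
By \eqref{bochner}, \eqref{hess} and Lemma~\ref{tensor},
\begin{equation}\label{Q}
 \E f^2\ge\E|Z|^2+Q,\qquad
 Q:=\sum_j\E\Big[\psi_j\big((a_j\cdot Z)^2+|\tau^{-1/2}Ba_j|^2\big)\Big].
\end{equation}
For each fixed $j$, integration by parts gives $\E[\psi_j\,a_j\cdot W]=\E[\psi_j\,a_j\cdot Ba_j]$. Therefore
\[
 (a_j\cdot\xi)\,\E\psi_j=\E\big[\psi_j\big(a_j\cdot Z-\tau^{1/2}a_j\cdot\tau^{-1/2}Ba_j\big)\big].
\]
The Cauchy-Schwarz inequality and \eqref{N} now yield
\begin{equation}\label{CS}
 \E|\partial_\xi\Psi|\le\sum_j|a_j\cdot\xi|\,\E\psi_j\le\sqrt{NQ}\,.
\end{equation}
We have $\E[uf]=\E[\nabla u\cdot Z]$, and $\E Z=\xi$ because $\E W=0$. So \eqref{Q} and \eqref{CS} give
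\begin{align*}
 2\E[uf]-\E f^2&\le\E|\nabla u|^2-\E|\nabla u-Z|^2-Q\\
 &\le\E|\nabla u|^2-|\E\nabla u-\xi|^2-\frac{(\E|\partial_\xi\Psi|)^2}N\,.
\end{align*}
Finally, $\E\,\partial_\xi V=0$ and $\E[x\,\partial_\xi V]=\xi$. Thus $u-\E u-\partial_\xi V\in L^2(\sigma)$ is orthogonal to the affine functions. By Lemma~\ref{moment} we may let $f\to u-\E u$ in $L^2(\sigma)$, and the left hand side tends to $\Var u$.
\end{proof}

\subsection{The eigenfunctions}
Since $D^2V\ge I$, the operator $\nabla^*\nabla$ is essentially self-adjoint on $C_0^\infty(\R^n)$ and has discrete spectrum $0=\lambda_0<1\le\lambda_1\le\lambda_2\le\dots$ (see \cite{BGL}). Let $u_j$ be corresponding orthonormal eigenfunctions. Set
\[
 \xi_j:=\E[(x-b)u_j],\qquad\xi(q):=\sum_{j=1}^kq_j\xi_j\quad(q\in\R^k).
\]
The argument for \eqref{e2} below is that of Klartag's improved Lichnerowicz inequality \cite{K23}.

\begin{lemma}\label{eigen}
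For every admissible $\sigma$, every $k\ge1$ and every $q\in\R^k$,
\begin{gather}
 \big(\E|\partial_{\xi(q)}\Psi|\big)^2\le N\sum_{j=1}^kq_j^2(\lambda_j-1),\qquad
 \sum_{j=1}^k\xi_j\otimes\xi_j\le\Sigma\le I,\label{e1}\\
 |\xi_1|\ge\frac1{\lambda_1}\,,\qquad|\xi(q)|^2\ge\sum_{j=1}^kq_j^2\Big(\frac2{\lambda_j}-1\Big).\label{e2}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality is \eqref{rem} for $u=\sum q_ju_j$. The bounds on $\Sigma$ are Bessel's and Poincar\'e's inequalities for linear functions.

Let $w:=\sum q_ju_j/\lambda_j$. Then $\nabla^*\nabla w=u$, $\E\nabla w=\xi(q)$ and $\E|\nabla w|^2=\sum q_j^2/\lambda_j$. Formula \eqref{bochner} gives $\E(\nabla^*\nabla w)^2\ge\E|D^2w|^2+\E|\nabla w|^2$, first on $C_0^\infty(\R^n)$ and then on the domain of the operator. Applying the Poincar\'e inequality to the derivatives of $w$, we get
\[
 |q|^2\ge\lambda_1\big(\E|\nabla w|^2-|\xi(q)|^2\big)+\E|\nabla w|^2 .
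\]
For $k=1$ this is the first inequality in \eqref{e2}. The second follows on replacing the factor $\lambda_1$ by $1$.
\end{proof}

\subsection{From smooth weights to convex domains}

\begin{lemma}\label{approx}
There are admissible measures $\sigma_i$ such that, as $i\to\infty$ and with the obvious notation:
\begin{enumerate}
\item[(i)] $\E_i\Psi_i\to0$, and $\E_ig\to\int g\,dm_\Omega$ for every continuous $g$ of polynomial growth;
\item[(ii)] $\limsup\lambda_j(\sigma_i)\le\mu_j(\Omega)$ for every $j$;
\item[(iii)] along any subsequence, $\xi^i\to\xi$ implies $\cP_\xi(\Omega)\le\liminf\E_i|\partial_{\xi^i}\Psi_i|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\overline\Omega=\bigcap_{j\ge1}\{x\cdot\theta_j\le h_j\}$ with $|\theta_j|=1$, and put
\[
 \Psi_i(x):=\sum_{j\le i}\exp\big(i(x\cdot\theta_j-h_j)\big).
\]
In $\Omega$ we have $\Psi_i\le i\exp(-i\operatorname{dist}(x,\partial\Omega))\to0$, while $\Psi_i\to\infty$ outside $\overline\Omega$. Since $e^{-\Psi_i}$ and $\Psi_ie^{-\Psi_i}$ are bounded by $1$, dominated convergence gives (i).

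The restrictions of functions in $C_0^\infty(\R^n)$ are dense in $H^1_\gamma(\Omega)$, as one sees by cutting off at infinity and using that $\partial\Omega$ is locally Lipschitz. So (ii) follows from (i) and \eqref{minimax}.

If $\zeta\in C_0^1(\R^n)$ and $|\zeta|\le1$, then
\[
 \E_i|\partial_{\xi^i}\Psi_i|\ge\E_i[\zeta\,\partial_{\xi^i}\Psi_i]
 =\E_i\big[\partial_{\xi^i}\zeta-(x\cdot\xi^i)\zeta\big]
 \longrightarrow\frac1{m_\gamma(\Omega)}\int_{\partial\Omega}\zeta\,(\xi\cdot\nn)\,\gamma\,d\mathcal H^{n-1}.
\]
Taking the supremum over $\zeta$ proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
For an admissible measure let $\theta:=\xi_1/|\xi_1|$. By Lemma~\ref{eigen}, $\tr\Sigma\ge\Var(x\cdot\theta)\ge|\xi_1|^2\ge\lambda_1^{-2}$ and
\[
 (\E|\partial_\theta\Psi|)^2\le(\lambda_1-1)\,\frac{n+\E\Psi-|\xi_1|^2}{|\xi_1|^2}
 \le(\lambda_1-1)\big((n+\E\Psi)\lambda_1^2-1\big).
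\]
Apply this to the measures $\sigma_i$, and pass to a subsequence along which the directions converge. We obtain a unit vector $\theta$ such that, with $\mu_1=\mu_1(\Omega)$,
\begin{equation}\label{direction}
 \cP_\theta(\Omega)^2\le(\mu_1-1)(n\mu_1^2-1),\qquad\Var_{m_\Omega}(x\cdot\theta)\ge\mu_1^{-2}.
\end{equation}
This proves \eqref{per1}, and also \eqref{per2} when $\mu_1\le2$.

Next, let $\theta$ be a unit eigenvector for the largest eigenvalue $s$ of $\Sigma$, and take $u=x\cdot\theta$ in \eqref{rem}. Then $\xi=s\theta$, and we get $s^2(\E|\partial_\theta\Psi|)^2\le Ns(1-s)$. In the limit,
\[
 \cP(\Omega)^2\le n(s_\Omega^{-1}-1),
\]
where $s_\Omega$ is the largest eigenvalue of the covariance matrix of $m_\Omega$. By \cite[Theorem~1.1]{BKL} (see also \cite{BK}) and a linear change of variables, the Poincar\'e constant of any log-concave probability measure is at most $C$ times the largest eigenvalue of its covariance matrix. Hence $s_\Omega^{-1}\le C\mu_1$, which gives \eqref{per2} when $\mu_1\ge2$.
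\end{proof}

\section{Proof of Theorems~\ref{T2} and~\ref{T3}}\label{S3}

Let $\gamma_1$ be the standard Gaussian density on $\R$ and $\Phi$ its distribution function. We use repeatedly Pr\'ekopa's theorem \cite{P} that marginals of log-concave functions are log-concave.

\begin{lemma}\label{slice}
Let $E\ne\{0\}$ be a subspace of $\R^n$, and $\Pi_E$ the orthogonal projection onto it. There is a convex set $\omega\subset E^\perp$ such that
\[
 m_\gamma\big(\Omega\triangle(\omega+E)\big)\le\sqrt{\frac\pi2}\int_{\partial\Omega}|\Pi_E\nn|\,\gamma\,d\mathcal H^{n-1}.
\]
\end{lemma}

\begin{proof}
For $y\in E^\perp$ let $g(y)$ be the Gaussian measure, in $E$, of the slice $\{z\in E:y+z\in\Omega\}$. Since $g$ is log-concave, $\omega:=\{g>1/2\}$ is convex. The left hand side is the Gaussian integral of $\min\{g,1-g\}$ over $E^\perp$. By the Gaussian isoperimetric inequality (see \cite{BGL}), each slice has Gaussian perimeter at least
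\[
 \gamma_1(\Phi^{-1}(g))\ge\sqrt{2/\pi}\,\min\{g,1-g\}.
\]
Integrate in $y$ and use the coarea formula on $\partial\Omega$, where the projection onto $E^\perp$ has Jacobian $|\Pi_E\nn|$.
\end{proof}

In particular $\cA\le\sqrt{\pi/2}\,\cP$. For almost cylindrical domains this loses a factor $\pi/2$, which is recovered by the next result. Its proof is given in Section~\ref{S4}.

\begin{proposition}\label{fine}
There is a universal $\delta_0>0$ with the following property. Let $n\ge2$ and $|\theta|=1$, and suppose that $\cP_\theta(\Omega)<2$ and $\delta:=1-\Var_{m_\Omega}(x\cdot\theta)<\delta_0$. Then
\[
 \cA(\Omega)\le\sqrt{\frac2\pi}\,\cP_\theta(\Omega)+C\big(\cP_\theta(\Omega)\sqrt\delta+\delta\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T2}]
Put $\eps:=\mu_1(\Omega)-1$ and $\cA:=\cA(\Omega)$. Since $\cA\le1$, inequality \eqref{main1} is clear if $\eps\ge1/(2n)$. Otherwise Lemma~\ref{slice} and \eqref{per1} give
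\[
 \cA^2\le\frac\pi2\,\eps\big(n(1+\eps)^2-1\big)\le\frac\pi2\Big(n+\frac1{4n}\Big)\eps\le\frac{5\pi}8\,n\eps\le2n\eps .
\]

In proving \eqref{main2} we may assume that
\begin{equation}\label{small}
 \eps<\frac{\pi\cA^2}{2(n-1)}\le\frac{\pi\cA^2}n\,.
\end{equation}
We may also assume that $\cA/\sqrt n$, and hence $\eps$, is below any given universal constant. Indeed, in the opposite case the last factor in \eqref{main2} is negative for large $C$. For the direction $\theta$ in \eqref{direction} we then have
\[
 \delta\le2\eps<\delta_0,\qquad\cP_\theta(\Omega)^2\le(n-1)\,\eps\,(1+6\eps)<4 .
\]
Proposition~\ref{fine} yields
\[
 \cA\le\sqrt{\frac{2(n-1)\eps}\pi}\,\big(1+C\sqrt\eps\big),\qquad\text{so that}\qquad
 \eps\ge\frac{\pi\cA^2}{2(n-1)}\big(1-2C\sqrt\eps\big).
\]
It remains to bound $\sqrt\eps$ by \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\mathcal E:=\sum_{j\le k}(\mu_j(\Omega)-1)$. Since $\cA_k\le1$, we may assume $\mathcal E<1/5$, and then $2/\mu_k(\Omega)-1>2/3$. For an admissible measure, Lemma~\ref{eigen} gives $|\xi_j|\le1$ and
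\[
 \tr\Sigma\ge\sum_{j\le k}|\xi_j|^2\ge k-2\sum_{j\le k}(\lambda_j-1).
\]
Apply Lemma~\ref{eigen} to the measures $\sigma_i$, and pass to a subsequence along which $\xi_1,\dots,\xi_k$ converge. By Lemma~\ref{approx} we obtain a linear map $\xi:\R^k\to\R^n$ with
\[
 |\xi(q)|^2\ge\frac23|q|^2,\qquad
 \cP_{\xi(q)}(\Omega)^2\le(n-k+1)\sum_{j\le k}q_j^2\big(\mu_j(\Omega)-1\big).
\]
Its range $E$ has dimension $k$. If $q$ is a standard Gaussian vector, the mean of $|\xi(q)\cdot\nn|$ is at least $\sqrt{2/\pi}\sqrt{2/3}\,|\Pi_E\nn|$. The mean of $\cP_{\xi(q)}(\Omega)$ is at most $\sqrt{(n-k+1)\mathcal E}$. Lemma~\ref{slice} now gives $\cA_k(\Omega)^2\le\frac{3\pi^2}8(n-k+1)\,\mathcal E$, and $3\pi^2/8<5$.
\end{proof}

\section{Cross sections of almost cylindrical domains}\label{S4}

Here we prove Proposition~\ref{fine}. The idea is that the cross sections of $\Omega$ change at an almost constant rate. We write $\cP:=\cP_\theta(\Omega)$.

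\subsection{The geometric setting}
Let $\Omega'$ be the projection of $\Omega$ onto $\theta^\perp$. Then
\[
 \Omega=\{y+s\theta:\ y\in\Omega',\ \alpha(y)<s<\beta(y)\},
\]
where $\alpha$ is convex and $\beta$ is concave, both possibly infinite. Let $m'$ be the Gaussian measure of $\theta^\perp$, restricted to $\Omega'$ and divided by $m_\gamma(\Omega)$. Define the bounded non-decreasing functions
\[
 F_1(s):=m'\{\alpha<s\},\qquad F_2(s):=m'\{\beta\le s\},
\]
and put $F:=F_1-F_2$. The density of $x\cdot\theta$ under $m_\Omega$ is $p:=F\gamma_1$. For $s\ge t$ we have $F_1(s)-F_2(t)=m'\{\alpha<s,\ \beta>t\}$. So, by Pr\'ekopa's theorem,
\begin{equation}\label{lc}
 (s,t)\mapsto F_1(s)-F_2(t)\quad\text{is log-concave in }\{s\ge t\}.
\end{equation}

Compare $\Omega$ with the cylinder over the convex set $\{\alpha<0<\beta\}$. On the line through $y\in\Omega'$, the symmetric difference has one-dimensional Gaussian measure at most $\Phi(-|\alpha(y)|)+\Phi(-|\beta(y)|)$. Hence
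\begin{equation}\label{AP}
 \cA(\Omega)\le\int_\R w\,\gamma_1\,d(F_1+F_2),\qquad
 \cP=\int_\R\gamma_1\,d(F_1+F_2),\qquad w(s):=\frac{\Phi(-|s|)}{\gamma_1(s)}\,.
\end{equation}
The function $w$ is even, positive and $1$-Lipschitz. It decreases to $0$ on $[0,\infty)$, and $\int w\gamma_1=\sqrt{2/\pi}$.

We shall estimate the first integral in \eqref{AP} using only \eqref{lc} and the assumptions on $\cP$ and $\delta$. Convolve $F_1$ and $F_2$ with the same narrow Gaussian kernel, and multiply them by a constant so that $\int p=1$. This preserves \eqref{lc}, again by Pr\'ekopa's theorem. As the kernel shrinks, the two integrals in \eqref{AP} and the variance of $p$ converge to their original values. We may therefore assume that $F_1,F_2$ are smooth with bounded derivatives, that $F>0$, and that $(\log F)''$ is bounded.

\subsection{A differential inequality}
Set
\[
 r_i:=\frac{F_i'}F\ge0,\qquad r:=r_1+r_2,\qquad\ell:=(\log F)'=r_1-r_2,\qquad\kappa:=-\ell'\ge0 .
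\]
The two integrals in \eqref{AP} are $\int wrp$ and $\cP=\int rp$.

\begin{lemma}\label{ode}
One has $|r'|\le\kappa+r\sqrt\kappa$.
\end{lemma}

\begin{proof}
On the diagonal, the Hessian of $-\log(F_1(s)-F_2(t))$ is
\[
 \begin{pmatrix}H_1&-r_1r_2\\-r_1r_2&H_2\end{pmatrix},\qquad
 H_1:=r_1^2-\frac{F_1''}F\,,\quad H_2:=r_2^2+\frac{F_2''}F\,.
\]
By \eqref{lc}, $H_1H_2\ge r_1^2r_2^2$. Direct differentiation gives $\kappa=H_1+H_2-2r_1r_2$ and $r'=H_2-H_1$. Thus
\[
 (r')^2\le(H_1+H_2)^2-4r_1^2r_2^2=\kappa(\kappa+4r_1r_2)\le\kappa(\kappa+r^2).\qedhere
\]
\end{proof}

\subsection{The marginal density}
Since $p'=(\ell-s)p$, the mean of $p$ is $\bar s=\int\ell p$, and so $|\bar s|\le\cP<2$. Let $G$ be a standard Gaussian variable; in this subsection $\E$ is the expectation with respect to $G$. As $F$ is log-concave, Caffarelli's contraction theorem \cite{C} shows that $p$ is the law of $T(G)$ for a map with $0\le T'\le1$. The Gaussian Poincar\'e inequality gives $1-\delta\le\E T'(G)^2\le\E T'(G)$, and then
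\begin{equation}\label{close}
 \E\big(T(G)-\bar s-G\big)^2\le\E\big(1-T'(G)\big)^2\le\E\big(1-T'(G)\big)\le\delta .
\end{equation}
The function $a\mapsto\E w(a+G)$ is even and decreases in $|a|$. So, if $\delta_0$ is small, the number $\bar w:=\int wp$ satisfies
\begin{equation}\label{wbar}
 c\le\E w(2+G)-\sqrt\delta\le\bar w\le\sqrt{2/\pi}+\sqrt\delta .
\end{equation}
Consequently the non-empty compact interval $J:=\{w\ge\bar w\}$ lies in $[-R,R]$, for a universal $R\ge3$. Decreasing $\delta_0$, we also get from \eqref{close} that $p$ gives mass at least $c$ to each of the half-lines $(R,\infty)$ and $(-\infty,-R)$.

Now let
\[
 \Theta(s):=\int_s^\infty(t-\bar s)p(t)\,dt=\int_{-\infty}^s(\bar s-t)p(t)\,dt>0 .
\]
This function has Gaussian decay, while $\ell$ grows at most linearly. Integration by parts gives
\begin{equation}\label{Theta}
 \int\Theta=1-\delta,\qquad
 \int\kappa\,\Theta=-\int(s-\bar s)\,\ell p=-\int(s-\bar s)(p'+sp)=\delta .
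\end{equation}
Since $|\bar s|+1\le R$, we have $\Theta(s)\ge\int_s^\infty p$ for $s\ge R$, and $\Theta(s)\ge\int_{-\infty}^sp$ for $s\le-R$. Moreover $\Theta$ first increases and then decreases, so $\Theta\ge c$ on $[-R,R]$. Altogether,
\begin{equation}\label{tails}
 \int_s^\infty p\le C\,\Theta(s)\quad(s\ge-R),\qquad\int_{-\infty}^sp\le C\,\Theta(s)\quad(s\le R).
\end{equation}

\subsection{End of the proof}
Choose $s_*\in J$ with $r(s_*)=r_*:=\max_Jr$, and put
\[
 \mathcal I:=\int(r_*-r)_+\,p .
\]
The function $(r_*-r)_+$ vanishes at $s_*$. By Lemma~\ref{ode}, its derivative is bounded in absolute value by $\kappa+r_*\sqrt\kappa$. Fubini's theorem, \eqref{tails}, the Cauchy-Schwarz inequality and \eqref{Theta} give
\[
 \mathcal I\le C\int\big(\kappa+r_*\sqrt\kappa\big)\Theta\le C\big(\delta+r_*\sqrt\delta\big).
\]
On the other hand $r_*\le\cP+\mathcal I$. For small $\delta_0$ it follows that
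\begin{equation}\label{I}
 \mathcal I\le C\big(\delta+\cP\sqrt\delta\big).
\end{equation}
Finally, $(w-\bar w)(r-r_*)\le0$ on $J$, and $0\le\bar w-w\le\bar w$ outside $J$. Therefore
\[
 \int wrp-\bar w\,\cP=\int(w-\bar w)(r-r_*)\,p\le\bar w\,\mathcal I .
\]
Together with \eqref{AP}, \eqref{wbar} and \eqref{I}, this proves Proposition~\ref{fine}.\qed

\section{Sharpness: thin cones}\label{S5}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $d:=n-1$. For small $t,\eta>0$ consider the truncated cone
\[
 \Omega_{t,\eta}:=\big\{(s,y)\in\R\times\R^d:\ |s|<1/t,\ |y|<\eta(1+ts)\big\}.
\]
As $\eta\to0$, the density of $s$ under $m_{\Omega_{t,\eta}}$ converges uniformly to the probability density $p_t$ proportional to $(1+ts)^d\gamma_1(s)$ on $(-1/t,1/t)$. Expanding in $t$, with $n$ fixed, we find
\[
 \int s\,p_t=dt+O(t^3),\qquad
 \int\sgn(s)\,p_t=\sqrt{\frac2\pi}\,dt+O(t^3),\qquad
 \Var_{p_t}(s)=1-dt^2+O(t^4),
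\]
where $dt$ stands for the product of $d$ and $t$. Testing \eqref{minimax} with the span of $1$ and $s$ gives
\begin{equation}\label{up}
 \limsup_{\eta\to0}\mu_1(\Omega_{t,\eta})\le1+dt^2+O(t^4).
\end{equation}

If $S$ is a cylinder with direction $\theta$, then $\int_S\sgn(x\cdot\theta)\,dm_\gamma=0$. From this and from the divergence theorem we see that any convex domain satisfies
\begin{equation}\label{low}
 \frac{m_\gamma(\Omega\triangle S)}{m_\gamma(\Omega)}\ge\left|\int\sgn(x\cdot\theta)\,dm_\Omega\right|,\qquad
 \cP_\theta(\Omega)\ge\left|\int x\cdot\theta\,dm_\Omega\right|.
\end{equation}
Let $\eta\to0$ along a sequence, and let $\theta_\eta\to\theta$ be unit vectors. If $\theta$ is parallel to the $s$-axis, the right hand sides in \eqref{low}, computed for $\Omega_{t,\eta}$ and $\theta_\eta$, tend to $\int\sgn(s)p_t$ and $\int sp_t$.

If it is not, all chords of $\Omega_{t,\eta}$ with direction $\theta_\eta$ have length $O(\eta)$, and so their one-dimensional Gaussian measure is eventually less than $1/2$. Then $m_\gamma(\Omega_{t,\eta}\triangle S)\ge m_\gamma(\Omega_{t,\eta})$ for every cylinder $S$ with that direction, and $\cP_{\theta_\eta}(\Omega_{t,\eta})\ge\sqrt{2/\pi}$ by Lemma~\ref{slice}.

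By compactness of the sphere we conclude that, for small $t$,
\[
 \liminf_{\eta\to0}\cA(\Omega_{t,\eta})\ge\sqrt{\frac2\pi}\,dt+O(t^3),\qquad
 \liminf_{\eta\to0}\cP(\Omega_{t,\eta})\ge dt+O(t^3).
\]
Put $\Omega_t:=\Omega_{t,\eta(t)}$ with $\eta(t)$ small enough. By \eqref{up}, $\mu_1(\Omega_t)\to1$, and the upper limits of the two quotients in the statement are at most $\pi/(2d)$ and $1/d$. Since $\cA(\Omega_t)\to0$ by \eqref{main1}, the matching lower limits follow from \eqref{main2} and \eqref{per1}.

For the last assertion take $\Omega=\R^{k-1}\times\Omega_t$ with $\Omega_t\subset\R^{n-k+1}$. Then $\mu_j(\Omega)=1$ for $1\le j<k$, and $\mu_k(\Omega)\le\mu_1(\Omega_t)$. Every $k$-dimensional subspace meets $\{0\}\times\R^{n-k+1}$ non-trivially. Hence $\cA_k(\Omega)\ge\cA(\Omega_t)$ by Fubini's theorem, and the claim follows.
\end{proof}

\begin{remark}\label{sector}
The inequality $\mu_1\ge1+\frac\pi2\cA^2$ is false in the plane. Let $\Omega$ be a sector with vertex at the origin and small aperture $\vartheta$. The test function $|x|^2$ gives $\mu_1(\Omega)\le2$. A chord of one-dimensional Gaussian measure greater than $1/2$ is longer than $1$, and it contains the point $y$ of its line which is closest to the origin. Its length is at most $2|y|\tan\vartheta$, so it lies outside the disc $D$ of radius $1/(2\tan\vartheta)$ centred at the origin. Therefore $\cA(\Omega)\ge m_\Omega(D)$, which tends to $1$ as $\vartheta\to0$. Together with \eqref{main1}, this gives $1/4\le c_2\le1$.
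\end{remark}

\begin{thebibliography}{99}

\bibitem{AN} B.~Andrews and L.~Ni, \emph{Eigenvalue comparison on Bakry-Emery manifolds}, Comm. Partial Differential Equations 37 (2012).

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BK} K.~Balasubramanian and S.~Kasiviswanathan, \emph{A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures}, arXiv:2610.07728.

\bibitem{BJ} T.~Beck and D.~Jerison, \emph{The Friedland-Hayman inequality and Caffarelli's contraction theorem}, arXiv:2102.00571.

\bibitem{BB} R.~J.~Berman and B.~Berndtsson, \emph{Real Monge-Amp\`ere equations and K\"ahler-Ricci solitons on toric log Fano varieties}, Ann. Fac. Sci. Toulouse Math. 22 (2013).

\bibitem{BKL} P.~Bizeul, B.~Klartag and J.~Lehec, \emph{Presenting a proof of the Kannan-Lov\'asz-Simonovits conjecture}, arXiv:2610.05474.

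\bibitem{BCHT} B.~Brandolini, F.~Chiacchio, A.~Henrot and C.~Trombetti, \emph{An optimal Poincar\'e-Wirtinger inequality in Gauss space}, arXiv:1209.6469.

\bibitem{BCKT} B.~Brandolini, F.~Chiacchio, D.~Krej\v{c}i\v{r}\'ik and C.~Trombetti, \emph{The equality case in a Poincar\'e-Wirtinger type inequality}, arXiv:1410.0676.

\bibitem{C} L.~A.~Caffarelli, \emph{Monotonicity properties of optimal transportation and the FKG and related inequalities}, Comm. Math. Phys. 214 (2000).

\bibitem{CZ} X.~Cheng and D.~Zhou, \emph{Eigenvalues of the drifted Laplacian on complete metric measure spaces}, Commun. Contemp. Math. 19 (2017).

\bibitem{CEK} D.~Cordero-Erausquin and B.~Klartag, \emph{Moment measures}, J. Funct. Anal. 268 (2015).

\bibitem{CF} T.~A.~Courtade and M.~Fathi, \emph{Stability of the Bakry-\'Emery theorem on $\R^n$}, arXiv:1807.09845.

\bibitem{DF} G.~De Philippis and A.~Figalli, \emph{Rigidity and stability of Caffarelli's log-concave perturbation theorem}, arXiv:1605.09702.

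\bibitem{F} M.~Fathi, \emph{Stein kernels and moment maps}, Ann. Probab. 47 (2019), 2172--2185.

\bibitem{GKKO} N.~Gigli, C.~Ketterer, K.~Kuwada and S.~Ohta, \emph{Rigidity for the spectral gap on $\mathrm{RCD}(K,\infty)$-spaces}, Amer. J. Math. 142 (2020).

\bibitem{K13} B.~Klartag, \emph{Logarithmically-concave moment measures I}, arXiv:1309.2767.

\bibitem{K23} B.~Klartag, \emph{Logarithmic bounds for isoperimetry and slices of convex sets}, Ars Inven. Anal. (2023).

\bibitem{LSX} Y.~Liu, Q.~Sun and G.~Xiong, \emph{The centered logarithmic Brunn-Minkowski inequality}, arXiv:2610.10152.

\bibitem{OAI} OpenAI, \emph{The logarithmic Brunn-Minkowski conjecture}, preprint, September 23, 2026, github.com/openai/math.

\bibitem{P} A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) 34 (1973).

\end{thebibliography}

\end{document}
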